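# The critical Sobolev exponent for mappings of nonrigid Carnot groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $G$ be a nonrigid Carnot group other than $\mathbb R^n$ or a real or complex Heisenberg group. Kleiner, Müller and Xie showed that a $W^{1,p}$-mapping of $G$ preserves a coset foliation, up to an automorphism, if $p$ exceeds the homogeneous dimension and the Jacobian has constant sign. We prove this for all $p\ge 2$, assuming only that the Pansu differential is invertible almost everywhere. We also find the optimal exponent for each such group: it is $2$ if the graded automorphisms act irreducibly on the complexified first layer, and $1$ otherwise. The same arguments give product rigidity for Carnot groups when $p\geq 2$, and show that it fails on $\mathbb H_1\times\mathbb H_1$ for every $p<2$.

## 1. Introduction

An algebraic restriction on the differential of a Sobolev mapping may or may not integrate to a restriction on the mapping itself, and the outcome often depends on the Sobolev exponent. This paper locates that threshold for the partial rigidity theorem of Kleiner, Müller and Xie [KMX3].

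Throughout, $G$ is a Carnot group with graded Lie algebra $\mathfrak g=\oplus_{j=1}^sV_j$, dilations $\delta_r$, homogeneous dimension $\nu$, Carnot–Carathéodory metric $d$ and Haar measure $|\cdot|$. The group of graded automorphisms is $\operatorname{Aut}(\mathfrak g)$. For a subspace $W\subset V_1$, we let $H_W$ be the subgroup generated by $\exp W$. A Sobolev mapping $f$ has an approximate Pansu differential $D_Pf$ almost everywhere, with horizontal part $D_hf$. We call $f$ *nondegenerate* if $D_Pf$ is an isomorphism almost everywhere.

The group $G$ is *nonrigid* in the sense of Ottazzi–Warhurst [OW] if there is a nonzero $Z\in V_1^{\mathbb C}$ with $\dim[Z,\mathfrak g^{\mathbb C}]\le1$. We call $\mathbb R^n$ and the Heisenberg groups $\mathbb H_n$, $\mathbb H_n^{\mathbb C}$ *exceptional*. For nonrigid, nonexceptional groups, [KMX3, Theorem 1.2] says that a nondegenerate $W^{1,p}_{\rm loc}$-mapping preserves a coset foliation, up to an automorphism, under two hypotheses: $p>\nu$, and $\det D_Pf$ has constant sign. It is remarked there that the exponent can be lowered in some cases by the methods of [KMX2].

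The closest results at low exponents concern products.

- Nondegenerate mappings of a product of nonabelian indecomposable Carnot groups split when $p\ge\nu_i-1$ for each repeated factor, where $\nu_i$ is the homogeneous dimension of that factor. For higher or complex Heisenberg factors, $p\ge 2$ suffices [KMX2].
- For mappings of $\mathbb R^n\times\mathbb R^n$, $n\ge2$, with split invertible differential, Kleiner, Müller, Székelyhidi and Xie proved splitting in $W^{1,2}$ [KMSX2] and found counterexamples with gradient in weak $L^2$ [KMSX1].

The introduction of [KMX2] asks for the threshold in the Carnot setting, and whether $\mathbb H_1\times\mathbb H_1$ admits counterexamples even for $p=1$. For this group the range $p<3$ is recorded as open in [KMSX2].

Our main result removes the sign hypothesis and replaces $p>\nu$ by $p\ge2$. In fact it needs only the following condition, which holds for every $W^{1,2}_{\rm loc}$-mapping:
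$$
\lim_{t\to\infty}t^2\,\big|\{x\in E:|D_hf(x)|>t\}\big|=0\quad\text{for every compact subset $E$ of the domain.}\tag{1.1}
$$

**Theorem 1.2** (see Definition 2.4 for terminology). *Let $G$ be a nonrigid, nonexceptional Carnot group. There are a subspace $\{0\}\ne W\subsetneq V_1$ with $[W,V_j]=\{0\}$ for $j\ge2$, a constant $K$, and a finite set $\mathcal A\subset\operatorname{Aut}(\mathfrak g)$ with the following property.*

*Let $f:B(x,r)\to G$ be a nondegenerate $W^{1,2}_{\rm loc}$-mapping, or more generally a nondegenerate $W^{1,1}_{\rm loc}$-mapping satisfying (1.1). Then for some $\Phi\in\mathcal A$, the mapping $\Phi\circ f$ preserves the coset foliation of $H_W$ on $B(x,r/K)$.*

The next theorem gives the optimal exponent for each group.

**Theorem 1.3.** *Let $G$ be a nonrigid, nonexceptional Carnot group.*

1. *If $\operatorname{Aut}(\mathfrak g)$ acts reducibly on $V_1^{\mathbb C}$, then Theorem 1.2 holds for all nondegenerate $W^{1,1}_{\rm loc}$-mappings.*
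2. *If it acts irreducibly, then for every subspace $\{0\}\ne W\subsetneq V_1$ there are nondegenerate mappings $f,\tilde f:G\to G$, lying in $W^{1,p}_{\rm loc}$ for all $p<2$, such that:*
   - *for no $\Phi\in\operatorname{Aut}(\mathfrak g)$ does $\Phi\circ f$ or $\Phi\circ\tilde f$ preserve the coset foliation of $H_W$ on $B(e,2)$;*
   - *$D_hf$ is locally in weak $L^2$, and $\tilde f$ is continuous.*

So in case (2), the limit in (1.1) cannot be weakened to a bound.

**Remark 1.4.** Keeping the sign hypothesis would not lower the exponent in Theorem 1.2. On $\mathbb H_1\times\mathbb H_1\times\mathbb H_1$, both examples can be chosen with positive Jacobian almost everywhere; see Remark 6.7.

The proofs also answer the question about products.

**Corollary 1.5.** *Let $G=\prod_{i=1}^nG_i$ and $G'=\prod_{j=1}^{n'}G_j'$, where each factor is a nonabelian Carnot group that is not a nontrivial product of Carnot groups. Let $U_i\subset G_i$ be connected and open, and let $f:\prod_iU_i\to G'$ be a nondegenerate $W^{1,1}_{\rm loc}$-mapping satisfying (1.1). Then $n=n'$, and $f$ agrees almost everywhere with a product mapping, up to a permutation of the factors.*

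*If $G=G'$ is a product of at least two copies of $\mathbb H_m$, or of $\mathbb H_m^{\mathbb C}$, this fails for a continuous nondegenerate mapping that lies in $W^{1,p}_{\rm loc}$ for all $p<2$.*

We do not know whether the counterexamples can be homeomorphisms. The conjectures in [KMX3] about rigid groups are not addressed here.

We now outline the proofs. The algebraic structure theorem of [KMX3] reduces Theorem 1.2 to *product quotients*. There the differential permutes commuting summands of $V_1$, and one must show that the permutation is constant. In [KMX3] this is done by pulling back differential forms, in several separate cases. We instead slide a small closed horizontal loop in one summand along a direction in another. The projected images of the first and last loop define the same planar current, and blowing up this identity shows that the permutation does not change. Only $2\times2$ minors enter, whatever the step of the group. A related use of blow-up in place of exterior differentiation appears in [MMM], and condition (1.1) is handled by Lipschitz truncation as in [AF].

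The counterexamples follow the plan of [KMSX1]: first reach rank one, then split differentials, then invertible ones. The contact condition prevents a direct use of the staircase laminates of that paper. We replace them by an extension theorem that projects the nerve of a Whitney cover onto its $1$-skeleton. For Euclidean domains, extensions of this kind were constructed by Zimmerman [Z].

### Suggestions for reading

Section 3 derives the results above from three statements proved later. Section 4 contains the rigidity arguments. Sections 5 and 6 contain the counterexamples and are independent of Section 4.

## 2. Preliminaries

We identify $\mathfrak g$ with the left invariant vector fields, and graded homomorphisms of Lie algebras with those of groups. Let $\pi:G\to V_1$ be the abelianization. Haar measure is bi-invariant, and $|B(x,r)|=r^\nu|B(e,1)|$. For covering theorems and maximal functions we refer to [He]. Unless stated otherwise, constants $C$ depend only on the group and on fixed choices in its Lie algebra.

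### 2.1. Sobolev mappings

Let $U\subset G$ be open. A function $u$ lies in $W^{1,p}_{\rm loc}(U)$ if $u$ and its distributional derivatives $Xu$, $X\in V_1$, lie in $L^p_{\rm loc}$. We write $D_hu(x)$ for the linear map $X\mapsto Xu(x)$.

A mapping $f:U\to G'$ lies in $W^{1,p}_{\rm loc}$ if there is $g\in L^p_{\rm loc}$ such that $\phi\circ f\in W^{1,p}_{\rm loc}$ and $|D_h(\phi\circ f)|\le g$ for every $1$-Lipschitz $\phi:G'\to\mathbb R$. We put $D_hf=D_h(\pi\circ f)$, and $|D_hf|$ is the operator norm. The following facts are standard [V, KMX2].

- **(S1)** At almost every $x$, the approximate Pansu differential exists and is the graded homomorphism extending $D_hf(x)$. One may take $g=|D_hf|$. Two Sobolev mappings have the same differential almost everywhere on the set where they agree. Locally Lipschitz mappings are Pansu differentiable almost everywhere in the classical sense [P].
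- **(S2)** For $X\in V_1$, some representative of $f$ is locally absolutely continuous along almost every integral curve of $X$, with horizontal velocity $D_hf(X)$. Conversely, suppose $u\in L^1_{\rm loc}$ is locally absolutely continuous along almost every such curve, with derivative in $L^1_{\rm loc}(U)$. Then this derivative is the distributional derivative $Xu$.

Let $\mathcal M$ be the maximal operator. If $f\in W^{1,1}_{\rm loc}(G;G')$, then for $x,y$ outside a null set,
$$
d(f(x),f(y))\le C\,d(x,y)\big(\mathcal M|D_hf|(x)+\mathcal M|D_hf|(y)\big).\tag{2.1}
$$
This follows from the Poincaré inequality and [HK, Theorem 3.2], applied to $d(f,z)$ for $z$ in a countable dense set. We also use the weak type inequality, for $g\ge0$, in the form
$$
|\{\mathcal Mg>t\}|\le\frac Ct\int_{\{g>t/2\}}g .\tag{2.2}
$$

**Lemma 2.3.** *Let $f_k\in W^{1,1}_{\rm loc}(G;G)$, $k\geq0$, be locally uniformly bounded and converge almost everywhere to $f$. If $\sum_k\int_{\{f_{k+1}\ne f_k\}}|D_hf_{k+1}|<\infty$, then $f\in W^{1,1}_{\rm loc}$.*

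*Proof.* By (S1), for $1$-Lipschitz $\phi$ all the gradients $D_h(\phi\circ f_k)$ are dominated by the locally integrable function $|D_hf_0|+\sum_k\chi_{\{f_{k+1}\neq f_k\}}|D_hf_{k+1}|$. A subsequence therefore converges weakly in $L^1_{\rm loc}$. The limit is $D_h(\phi\circ f)$, and it obeys the same bound. ∎

### 2.2. Coset foliations

**Definition 2.4.** A mapping $f$ *preserves the coset foliation of $H$ on an open set $B$* if, for every $h\in H$, we have $f(xh)\in f(x)H$ for almost every $x\in B\cap Bh^{-1}$.

For continuous $f$ and closed $H$, this says that $f(B\cap xH)\subset f(x)H$ for all $x\in B$.

Suppose $\mathcal E\subset V_1$ spans $W$. An *$\mathcal E$-polygon* is a path made of finitely many segments $t\mapsto y\exp(tv)$ with $v\in\pm\mathcal E$. By Chow's theorem, the endpoints of the $\mathcal E$-polygons of length at most $1$ starting at $e$ form a neighborhood of $e$ in $H_W$. After dilating, every $h\in H_W$ is joined to $e$ by an $\mathcal E$-polygon of length at most $C\,d(e,h)$.

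**Lemma 2.5.** *There is $K=K(G,W)$ such that every $f\in W^{1,1}_{\rm loc}(B(x_0,r);G)$ with $D_hf(W)\subset W$ almost everywhere preserves the coset foliation of $H_W$ on $B(x_0,r/K)$.*

*Proof.* Fix $X\in W$. By (S2), $f(y\exp X)\in f(y)H_W$ for almost every $y$ such that the segment $y\exp([0,1]X)$ lies in $B(x_0,r)$.

Given $h\in H_W$, fix a $W$-polygon from $e$ to $h$ of length at most $C\,d(e,h)$, and let $K=2C+1$. If $x,xh\in B(x_0,r/K)$, the left translate of this polygon by $x$ stays in $B(x_0,r)$. Apply the first observation to each segment, using that right translations preserve null sets. ∎

### 2.3. Structure of nonrigid Carnot groups

We use the following algebraic result.

**Theorem 2.6** ([KMX3, Theorem 4.9 and Lemma 4.6]). *If $G$ is nonrigid and nonexceptional, then one of the following holds.*

- *(a) There is an $\operatorname{Aut}(\mathfrak g)$-invariant subspace $\{0\}\neq W\subsetneq V_1$ with $[W,V_j]=\{0\}$ for $j\geq2$.*
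- *(b) $G$ has step $2$, and for some $\mathbb F\in\{\mathbb R,\mathbb C\}$ and $n\ge2$ there are pairwise commuting graded subalgebras $\mathfrak g_1,\dots,\mathfrak g_n$, each isomorphic to the same Heisenberg algebra over $\mathbb F$. Their first layers $W_i$ satisfy $V_1=\oplus_iW_i$, and $\operatorname{Aut}(\mathfrak g)$ permutes the $\mathfrak g_i$ transitively. If $\mathbb F=\mathbb C$, every graded isomorphism $\mathfrak g_i\to\mathfrak g_j$ over $\mathbb R$ is $\mathbb C$-linear or antilinear.*

**Definition 2.7.** A group as in (b) is a *product quotient*. It has *real type* if $\mathbb F=\mathbb R$. It has *mixed type* if $\mathbb F=\mathbb C$ and some automorphism maps some $W_i$ antilinearly onto itself. Otherwise it has *holomorphic type*.

In holomorphic type, the automorphisms taking $W_1$ to a given $W_j$ are either all linear or all antilinear on $W_1$. In the latter case we conjugate the complex structure of $\mathfrak g_j$. After this normalization, every automorphism is $\mathbb C$-linear on $V_1$. In particular $\operatorname{Aut}(\mathfrak g)$ acts reducibly on $V_1^{\mathbb C}$.

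**Lemma 2.8.** *Let $G$ have real or mixed type. Let $v\in W_j$, and let $\zeta:W_i\to\mathbb F$ be $\mathbb F$-linear, extended by zero to the other summands. Then the graded endomorphisms given on $V_1$ by*
$$X\mapsto\zeta(X)v\qquad\text{and}\qquad X\mapsto\overline{\zeta(X)}\,v,$$
*and vanishing on $V_2$, lie in the closure of $\operatorname{Aut}(\mathfrak g)$. Consequently $\operatorname{Aut}(\mathfrak g)$ acts irreducibly on $V_1^{\mathbb C}$.*

*Proof.* Since $\delta_\varepsilon\to0$, we may assume that $v$ and $\zeta$ are nonzero. The bracket of $\mathfrak g_i$ gives a symplectic form $\omega$ on $W_i$ over $\mathbb F$. Each element of $\operatorname{Sp}(W_i,\omega)$ extends to an automorphism of $\mathfrak g$ that is the identity on $V_2$ and on the other $W_k$.

Write $\zeta=\omega(a,\cdot)$, and let $S_\varepsilon X=X+\varepsilon^{-1}\zeta(X)a$, a symplectic transvection. Choose an automorphism $\Phi$ with $\Phi(W_i)=W_j$, and choose $R\in \operatorname{Sp}(W_i,\omega)$ with $\Phi Ra=v$. As $\varepsilon\to0$, the automorphism $\Phi RS_\varepsilon\delta_\varepsilon$ converges to the endomorphism $X\mapsto\Phi(\zeta(X)Ra)$. In mixed type, transitivity lets us choose $\Phi|_{W_i}$ to be either linear or antilinear. This proves the first claim.

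The two endomorphisms have sum $2(\operatorname{Re}\zeta)v$ on $V_1$. Such maps span $\operatorname{End}_{\mathbb R}(V_1)$, which gives the second claim. ∎

## 3. Precise statements and reduction of the main theorems

The first statement does not involve the group structure of the target.

**Theorem 3.1.** *Let $G$ be a Carnot group with $V_1=\oplus_{i=1}^nW_i$, where $\dim W_i\ge2$ and $[W_i,W_k]=\{0\}$ for $i\ne k$. Let $V'=\oplus_{j=1}^nW_j'$ be a vector space, let $U\subset G$ be connected and open, and let $u\in W^{1,1}_{\rm loc}(U;V')$ satisfy (1.1).*

*Suppose that for almost every $x$ there is a permutation $\sigma_x$ such that $D_hu(x)$ maps each $W_i$ isomorphically onto $W'_{\sigma_x(i)}$. Then $\sigma_x$ is constant almost everywhere.*

**Proposition 3.2.** *Let $G$ be a product quotient of holomorphic type, let $U\subset G$ be connected and open, and let $f\in W^{1,1}_{\rm loc}(U;G)$ be nondegenerate. Then the permutation of the $W_i$ induced by $D_Pf$ is constant almost everywhere.*

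**Theorem 3.3.** *Let $G$ be a product quotient of real or mixed type, let $\Psi\in\operatorname{Aut}(\mathfrak g)$, and let $\varepsilon>0$. There are nondegenerate mappings $f,\tilde f:G\to G$, in $W^{1,p}_{\rm loc}$ for all $p<2$, such that:*

1. *$f=\Psi$ on $B(e,\frac12)$, $f=\operatorname{id}$ outside $B(e,1)$, and $D_hf$ is locally in weak $L^2$;*
2. *$\tilde f$ is continuous and $|\{\tilde f\ne f\}|\le\varepsilon$.*

*Proof of Theorem 1.2 using Theorem 3.1.* We follow the alternatives in Theorem 2.6.

*Case (a).* Take the invariant subspace $W$ and $\mathcal A=\{\operatorname{id}\}$. Then $D_hf(W)=W$ almost everywhere, and Lemma 2.5 applies. Condition (1.1) is not needed.

*Case (b).* Take $W=W_1$, which commutes with $V_2$. Let $\mathcal A=\{\Phi_1,\dots,\Phi_n\}$, where $\Phi_j(W_j)=W_1$. By Theorem 3.1 applied to $\pi\circ f$, there is a $j$ with $D_hf(W_1)=W_j$ almost everywhere. Apply Lemma 2.5 to $\Phi_j\circ f$. ∎

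*Proof of Theorem 1.3 using Proposition 3.2 and Theorem 3.3.* (1) By Lemma 2.8, either Case (a) holds or $G$ has holomorphic type. The preceding proof applies, with Proposition 3.2 in place of Theorem 3.1.

(2) Irreducibility excludes Case (a) and holomorphic type. It also provides an automorphism $\Psi$ with $\Psi(W)\ne W$. Apply Theorem 3.3 with $\varepsilon$ small. Each of $f,\tilde f$ then has differential $\Psi$ on one subset of $B(e,2)$ of positive measure, and differential $\operatorname{id}$ on another.

If a Sobolev mapping preserves the coset foliation of $H_W$, its horizontal differential maps $W$ into $W$ almost everywhere, because $\pi(H_W)=W$. For $\Phi\circ f$ or $\Phi\circ\tilde f$ this would give $\Phi(W)=W=\Phi\Psi(W)$, a contradiction. ∎

*Proof of Corollary 1.5.* A graded isomorphism between such products maps factors onto factors [KMX1, Lemma 7.3]. So $n=n'$. The first layer of a nonabelian factor has dimension at least $2$, so Theorem 3.1 gives a constant permutation $\sigma$.

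Let $f_j$ be the components of $f$. By (S2), for every Lipschitz $\phi$ the function $\phi\circ f_{\sigma(i)}$ is annihilated by the horizontal vector fields of $G_k$ for $k\neq i$. It is then annihilated by their brackets as well. Since the $U_k$ are connected, it depends only on the $i$-th variable. Letting $\phi$ run through a countable family that separates points proves the first assertion.

For the second, apply Theorem 3.3 with $\Psi$ a nontrivial permutation of the factors and $\varepsilon$ small. ∎

## 4. Rigidity of product quotients

### 4.1. Sliding horizontal loops

For $a,b\in\mathbb R^2$ write $a\wedge b=\det(a,b)$. Suppose $X_1,X_2,Y$ commute and $u\in W^{1,2}$ is $\mathbb R^2$-valued. If $X_1u\wedge Yu=X_2u\wedge Yu=0$, then closedness of $du_1\wedge du_2$ gives $Y(X_1u\wedge X_2u)=0$. When $[X_1,X_2]\ne0$, this computation involves a nonhorizontal derivative of $u$, which need not be a function. The next proposition avoids that derivative.

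**Proposition 4.1.** *Let $X_1,X_2,Y\in V_1$ satisfy $[X_1,Y]=[X_2,Y]=0$. Let $u\in W^{1,1}_{\rm loc}(U;\mathbb R^2)$ satisfy (1.1) and*
$$
X_1u\wedge Yu=X_2u\wedge Yu=0\quad\text{almost everywhere.}\tag{4.2}
$$
*Put $E=\{X_1u\wedge X_2u\ne0\}$. If $\overline B(x_0,5\rho)\subset U$ and $|\tau Y|<\rho$, then $\chi_E(x\exp\tau Y)=\chi_E(x)$ for almost every $x\in B(x_0,\rho)$.*

*Proof.* Write $x'=x\exp\tau Y$ and $B=B(x_0,4\rho)$. Let $\nabla u$ be the matrix with columns $X_1u,X_2u$. It suffices to prove that $x'\in E$ for almost every $x\in E\cap B(x_0,2\rho)$, since we can apply this to both $\tau$ and $-\tau$.

*Step 1. Approximation.* Composing the components of $u$ with $\arctan$ preserves the hypotheses and the set $E$, so we may assume that $u$ is bounded. Multiply $u$ by a cutoff function equal to $1$ on $B$. Then $u\in W^{1,1}(G;\mathbb R^2)$ has compact support and satisfies (1.1), and (4.2) holds on $B$.

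Let $O_t=\{\mathcal M|D_hu|>t\}$. By (1.1), $\int_{\{|D_hu|>t/2\}}|D_hu|=o(t^{-1})$, so (2.2) gives $|O_t|=o(t^{-2})$. By (2.1) and McShane's extension theorem, there are uniformly bounded $Ct$-Lipschitz maps $v_t$ that agree with $u$ almost everywhere outside $O_t$. Their derivatives agree with those of $u$ almost everywhere there. Hence $v_t\to u$ in $W^{1,1}(B)$, and
$$
\int_B|X_iv_t\wedge Yv_t|\le C t^2|O_t|\longrightarrow0 .
$$
Each $v_t$ is a limit of smooth maps in $W^{1,2}(B)$. So there are smooth maps $u_k$ with
$$
\sum_k\Big(\|u_k-u\|_{W^{1,1}(B)}+\sum_{i=1}^2\|X_iu_k\wedge Yu_k\|_{L^1(B)}\Big)<\infty.\tag{4.3}
$$
We choose the representative of $u$ that equals $\lim_ku_k$ at every point of $B$ where this limit exists.

*Step 2. The loop.* Define words in letters $a,b$ by
$$w_1=aba^{-1}b^{-1},\qquad w_{k+1}=aw_ka^{-1}w_k^{-1}.$$
Let $c:[0,\ell]\to G$ start at $e$ and read the word $w_s$, where $s$ is the step of $G$. The letters $a^{\pm1}$ and $b^{\pm1}$ mean following $\pm X_1$ and $\pm X_2$ for unit time. The path $c$ is closed, because $w_s$ is an iterated commutator of length $s+1$.

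Let $\bar c$ be the lattice loop in $\mathbb R^2$ that starts at $0$ and reads the same word. The winding number $\omega_k$ of the lattice loop for $w_k$ satisfies, almost everywhere,
$$
\omega_1=\chi_{(0,1)^2},\qquad\omega_{k+1}(z)=\omega_k(z-e_1)-\omega_k(z).
$$
By induction, $\omega_k=0$ on $\{z_1<0\}$ and $\omega_k=(-1)^{k-1}$ on $(0,1)^2$. Green's formula $\int_{\bar c}\alpha=\int\omega_s\,d\alpha$ now gives, for a $2\times2$ matrix $A$:
$$
A\text{ is invertible}\iff\int_{A\bar c}\alpha\ne0\ \text{ for some smooth compactly supported $1$-form }\alpha.\tag{4.4}
$$

*Step 3. Sliding.* Fix $r>0$ with $r\operatorname{diam}(c)<\rho$, and set $\gamma_{x,r}(\theta)=u(x\,\delta_rc(\theta))$. By (4.3), Fubini's theorem and right invariance of Haar measure, almost every $x\in B(x_0,2\rho)$ has the following two properties.

- For $y=x$ and $y=x'$, we have $u_k(y)\to u(y)$ and $\int_0^\ell|\nabla u_k-\nabla u|(y\,\delta_rc(\theta))\,d\theta\to0$.
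- For $i=1,2$, we have $\int_0^\ell\int_0^\tau|X_iu_k\wedge Yu_k|(x\,\delta_rc(\theta)\exp tY)\,dt\,d\theta\to0$.

By the first property, the loops $u_k(y\,\delta_rc)$ converge to $\gamma_{y,r}$ uniformly and in $W^{1,1}([0,\ell])$. Thus $\gamma_{y,r}$ is an absolutely continuous loop based at $u(y)$, and
$$
\gamma_{y,r}'(\theta)=r\,\nabla u(y\,\delta_rc(\theta))\,\bar c\,'(\theta).\tag{4.5}
$$

Since $Y$ commutes with $X_1$ and $X_2$, we have $x\,\delta_rc(\theta)\exp tY=x\exp(tY)\,\delta_rc(\theta)$. Applying $u_k$ gives a piecewise smooth homotopy from $u_k(x\,\delta_rc)$ to $u_k(x'\delta_rc)$. Its Jacobian is $r\sum_i\bar c_i'\,X_iu_k\wedge Yu_k$, which tends to $0$ in $L^1$ by the second property. Stokes' theorem and passage to the limit give
$$
\int_{\gamma_{x,r}}\alpha=\int_{\gamma_{x',r}}\alpha\quad\text{for every smooth compactly supported $1$-form }\alpha.\tag{4.6}
$$
The exceptional null set does not depend on $\alpha$.

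*Step 4. Blow-up.* Right translation is continuous on $L^1(G)$. So the function
$$y\mapsto\int_0^\ell|\nabla u(y\,\delta_rc(\theta))-\nabla u(y)|\,d\theta$$
tends to $0$ in $L^1(G)$ as $r\to0$, and hence almost everywhere along some sequence $r_j\to0$. By (4.5), for almost every $x\in B(x_0,2\rho)$ and for $y\in\{x,x'\}$,
$$
r_j^{-1}\big(\gamma_{y,r_j}-u(y)\big)\to\nabla u(y)\,\bar c\quad\text{uniformly and in }W^{1,1}([0,\ell]).\tag{4.7}
$$

Fix $x\in E$ for which (4.7) holds and (4.6) holds for every $r_j$. By (4.4) there is $\alpha$ with $I:=\int_{\nabla u(x)\bar c}\alpha\ne0$. Let $\alpha_j$ be the pullback of $\alpha$ under $z\mapsto(z-u(x))/r_j$. Then (4.6) and (4.7) give
$$
\int_{\gamma_{x',r_j}}\alpha_j=\int_{\gamma_{x,r_j}}\alpha_j\longrightarrow I .
$$
For large $j$, the loop $\gamma_{x',r_j}$ must therefore meet the support of $\alpha_j$. These loops shrink to $u(x')$ and these supports shrink to $u(x)$, so $u(x')=u(x)$.

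Now (4.7) with $y=x'$ shows that $\int_{\nabla u(x')\bar c}\alpha=I\ne0$. By (4.4), $x'\in E$. ∎

### 4.2. Constancy of the permutation

*Proof of Theorem 3.1.* Let $u^j$ be the $W_j'$-component of $u$, and put $E_{ij}=\{x:\sigma_x(i)=j\}$. Choose linearly independent $X_1,X_2\in W_i$, and let $Y\in W_k$ with $k\ne i$.

Fix a basis of $W_j'$, and let $v:U\to\mathbb R^2$ consist of two of the coordinates of $u^j$. At almost every point, either $D_hu^j$ vanishes on $W_i$ or it vanishes on $W_k$. So $v$ satisfies (4.2).

Up to a null set, $E_{ij}$ is the union of the sets $\{X_1v\wedge X_2v\ne0\}$ over the finitely many choices of $v$. By Proposition 4.1, $\chi_{E_{ij}}$ is locally invariant under the flow of $Y$. Hence, in the sense of distributions,
$$
Y\chi_{E_{ij}}=0\qquad\text{for }Y\in W_k,\ k\ne i .
$$

We finish as in [KMX3]. Since $\chi_{E_{ij}}=1-\sum_{k\ne i}\chi_{E_{kj}}$, the same equation holds for $Y\in W_i$. So $\chi_{E_{ij}}$ is annihilated by $V_1$, hence by $\mathfrak g$, and is constant almost everywhere. ∎

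### 4.3. Product quotients of holomorphic type

*Proof of Proposition 3.2.* Normalize the complex structures as after Definition 2.7, and regard $u=\pi\circ f$ as a map into the complex vector space $V_1$. Let $J$ be the complex structure of $\mathfrak g_j$. Since $D_hu$ is $\mathbb C$-linear, $(X+iJX)u=0$ for $X\in W_j$. For $X,X'\in W_j$,
$$
[X+iJX,\;X'+iJX']=2\big([X,X']+iJ[X,X']\big).
$$
Hence $(Z+iJZ)u=0$ for all $Z\in\mathfrak g_j$. As $[Z,JZ]=0$, it follows that $(Z^2+(JZ)^2)u=0$.

Sum these equations over real bases of all the $\mathfrak g_j$, which together span $\mathfrak g$. The result is an elliptic equation with real analytic coefficients, so $u$ is real analytic.

Choose a permutation $\sigma$ that occurs on a set of positive measure. The blocks $W_i\to W_j$ of $D_hu$ with $j\ne\sigma(i)$ vanish on that set, and therefore on all of $U$. ∎

## 5. Extension of Lipschitz mappings

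In this section $G$ is any Carnot group, and $\mathcal E$ is a spanning subset of $V_1$. For a bounded open set $\Omega$ and $x\in\Omega$, put
$$
\rho(x)=d(x,\partial\Omega),\qquad\Sigma(x)=\partial\Omega\cap\overline B(x,2\rho(x)).
$$

**Proposition 5.1.** *Let $\Omega\Subset V\subset G$ be nonempty open sets, and let $g:V\setminus\Omega\to G$ be $L$-Lipschitz. Then $g$ has an extension $F\in W^{1,1}_{\rm loc}(V;G)$ such that:*

1. *$d(F(x),g(y))\le C\operatorname{diam}g(\Sigma(x))$ for $x\in\Omega$ and $y\in\Sigma(x)$.*
2. *$F$ is locally Lipschitz on $\Omega\setminus S$, where $S\subset\Omega$ is a relatively closed null set. For almost every $x\in\Omega$, the image of $D_hF(x)$ lies in $\mathbb Rv$ for some $v\in\mathcal E$.*
3. *$|\{x\in\Omega:|D_hF(x)|>t\}|\le CL^2|\Omega|\,t^{-2}$ for all $t>0$.*

*Proof. Step 1. A Whitney cover.* Cover $\Omega$ by countably many balls $B_a=B(x_a,r_a)$, with $r_a=\rho(x_a)/10$, such that the balls $\frac15B_a$ are disjoint. Then $\sum_a|2B_a|\le C|\Omega|$.

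Call $a$ and $b$ *neighbors* if $2B_a\cap 2B_b\ne\emptyset$. Neighbors have comparable radii, and each index has at most $C$ neighbors. Let $y_a\in\partial\Omega$ be a nearest boundary point to $x_a$. If $x\in2B_a$, then $\rho(x)>8r_a$ and $d(x,y_a)<12r_a$, so $y_a\in\Sigma(x)$.

For parameters $s_a\in[0,\frac12]$, define
$$
\varphi_a=\big(2-d(\cdot,x_a)/r_a\big)_+,\qquad\psi_a=(\varphi_a-s_a)_+ .
$$
Let $\psi^{(1)}\ge\psi^{(2)}\ge\psi^{(3)}$ be the three largest of the values $\psi_a(x)$, counted with multiplicity, and put $\Delta=\psi^{(1)}-\psi^{(3)}$. Note that $\frac12\le\psi^{(1)}\le2$ on $\Omega$.

*Step 2. Choice of the parameters.* We claim that the $s_a$ can be chosen so that
$$
|\{x\in\Omega:\Delta(x)<\tau\}|\le C\tau^2|\Omega|\quad\text{for all }\tau>0.\tag{5.2}
$$

For distinct, mutually neighboring $a,b,c$, let $\mu_{abc}$ be the image of normalized Haar measure on $2B_a$ under the map $(\varphi_b-\varphi_a,\varphi_c-\varphi_a)$ to $\mathbb R^2$. Its maximal function
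$$
m_{abc}(z)=\sup_{\tau>0}\tau^{-2}\mu_{abc}\big(z+(-\tau,\tau)^2\big)
$$
is lower semicontinuous, and $\{m_{abc}>\Lambda\}$ has area at most $C/\Lambda$.

Choose the $s_a$ independently and uniformly in $[0,\frac12]$. The event
$$m_{abc}(s_b-s_a,s_c-s_a)>\Lambda$$
has probability at most $C/\Lambda$. It involves only $s_a,s_b,s_c$, so it is independent of the family of all but at most $D=D(G)$ of the other such events.

The Lovász local lemma [AS, Chapter 5] says that finitely many such events can be avoided simultaneously if each has probability at most $1/(3(D+1))$. This holds for a suitable $\Lambda=\Lambda(G)$. The events are open subsets of the compact parameter space, so all of them can be avoided at once. Fix such a choice.

If $\Delta(x)<\tau\le\frac12$, there are three distinct indices $a,b,c$ for which $\psi_a(x),\psi_b(x),\psi_c(x)$ are positive and differ by less than $\tau$. For a given triple, the set of such $x$ has measure at most $\Lambda\tau^2|2B_a|$. Summing over triples proves (5.2) for $\tau\le\frac12$. For larger $\tau$ it is trivial.

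*Step 3. The extension.* The set $S=\{\Delta=0\}$ is relatively closed and null. On $\Omega\setminus S$, define
$$
w_a=(\psi_a-\psi^{(3)})_+,\qquad P=\Big(w_a\Big/\sum_bw_b\Big)_a .
$$
At most two of the $w_a(x)$ are nonzero, and their sum is at least $\Delta(x)$. Thus $P$ gives barycentric coordinates of a point in the graph whose vertices are the indices and whose edges join neighbors. We give this graph the $\ell^1$ metric. On $2B_a\setminus S$, the map $P$ is locally Lipschitz, with pointwise Lipschitz constant at most $C/(r_a\Delta)$.

Map the graph to $G$ by sending the vertex $a$ to $g(y_a)$. Send the edge $ab$, at constant speed, to an $\mathcal E$-polygon from $g(y_a)$ to $g(y_b)$ of length at most $C\,d(g(y_a),g(y_b))$. This map is $CLr_a$-Lipschitz on the subgraph spanned by the neighbors of $a$.

Let $F$ be its composition with $P$ on $\Omega\setminus S$. For $x\in S$, let $F(x)$ be a point of $g(\Sigma(x))$.

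Property (1) follows from the construction. On $\Omega\setminus S$, the map $F$ is locally Lipschitz with pointwise Lipschitz constant at most $CL/\Delta$, so (5.2) gives (3). Locally on $\Omega\setminus S$, the map $\pi\circ F$ takes values in finitely many lines with directions in $\mathcal E$. Almost everywhere on the preimage of such a line, its derivative points along that line. This gives (2).

*Step 4. Sobolev regularity.* Fix a unit vector $X\in V_1$ and a compact set $Q\subset\Omega$. The function $\Delta$ is Lipschitz near $Q$. So if $x\exp([-1,1]X)$ meets $S\cap Q$, then for small $\tau$ the segment $x\exp([-2,2]X)$ spends time at least $c_Q\tau$ in $\{\Delta<\tau\}$.

By Fubini's theorem and (5.2), the set of such $x$ has measure at most $C\tau|\Omega|/c_Q$. Letting $\tau\to0$ shows that almost every integral curve of $X$ misses $S$.

Property (1) implies
$$
d(F(x),g(z))\le CL\,d(x,z)\qquad\text{for }x\in\Omega,\ z\in V\setminus\Omega.\tag{5.3}
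$$
Let $h=CL/\Delta$ on $\Omega$ and $h=CL$ elsewhere, with $C$ large. By (5.2), $h$ is locally integrable.

Consider a segment of an integral curve of $X$ that lies in $V\setminus S$. The distance between the $F$-images of its endpoints is at most the integral of $h$ along it. If the segment lies in $\Omega$, this follows from Step 3. Otherwise it follows from (5.3), applied with a point $z$ of the segment outside $\Omega$. By (S2), $F\in W^{1,1}_{\rm loc}(V;G)$. ∎

## 6. Flexibility of product quotients

In this section $G$ is a product quotient of real or mixed type. We apply Proposition 5.1 with $\mathcal E=\bigcup_jW_j$, and then improve the differential of the extension in three stages.

### 6.1. Approximating homomorphisms

For $v\in V_1$ and $\xi\in V_1^*$, let $v\otimes\xi$ denote the graded endomorphism $x\mapsto\exp(\xi(\pi x)v)$. Define:

- $\mathcal T_0=\{v\otimes\xi: v\in\mathcal E,\ \xi\in V_1^*\}$;
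- $\mathcal T_1\subset\mathcal T_0$, the subset for which $\xi$ vanishes on all but at most one $W_i$;
- $\mathcal T_2$, the closure of $\operatorname{Aut}(\mathfrak g)$ among graded endomorphisms;
- $\mathcal T_3=\operatorname{Aut}(\mathfrak g)$.

A mapping has *class $k$* on an open set if it is locally Lipschitz there and its Pansu differential lies in $\mathcal T_k$ almost everywhere. For a graded endomorphism $A$, let $|A|$ be its operator norm on $V_1$.

**Lemma 6.1.** *There is a constant $M$ such that, for $k\in\{0,1,2\}$, every $A\in\mathcal T_k$ is a locally uniform limit of $M(1+|A|)$-Lipschitz mappings $G\to G$ of class $k+1$.*

*Proof.* For $k=2$, approximate $A$ by automorphisms.

For $k=1$ in real type, $\mathcal T_1\subset\mathcal T_2$ by Lemma 2.8. In mixed type, write $A=v\otimes\operatorname{Re}\zeta$ with $v,\zeta$ as in that lemma. The subspace $\mathbb Cv$ is horizontal and abelian. So the mappings
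$$
x\mapsto\exp\Big(\big(\operatorname{Re}\zeta(\pi x)+i\operatorname{dist}(\operatorname{Im}\zeta(\pi x),\lambda\mathbb Z)\big)v\Big)
$$
are $C|A|$-Lipschitz, and they converge to $A$ as $\lambda\to0$. Almost everywhere their differential is $\zeta v$ or $\bar\zeta v$, and both lie in $\mathcal T_2$.

For $k=0$, write $A=v\otimes\xi$ and $\xi=\sum_i\xi_i$, where $\xi_i$ vanishes on $W_l$ for $l\neq i$. Define $h:\mathbb R^n\to\mathbb R$ by
$$
h(t)=\min_{q\in\mathbb Z^n}\Big(\sum_iq_i+2n\|t-q\|_\infty\Big).
$$
The term indexed by $q$ is at least $\sum_it_i+n\|t-q\|_\infty$. Hence the minimum is locally finite, and $0\le h(t)-\sum_it_i\le2n$. Locally, $h$ is built from finitely many functions $\text{const}\pm2nt_i$ by taking maxima and minima. Therefore the mappings
$$
x\mapsto\exp\Big(\lambda\, h\big(\xi_1(\pi x)/\lambda,\dots,\xi_n(\pi x)/\lambda\big)\,v\Big)
$$
are $C|A|$-Lipschitz, and their differential is almost everywhere one of $\pm2n\,v\otimes\xi_i\in\mathcal T_1$. They converge to $A$ as $\lambda\to0$. ∎

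### 6.2. Nondegenerate extensions

Put
$$
N(f,\Omega)=\sup_{t>0}\,t^2\,|\{x\in\Omega:1+|D_hf(x)|>t\}| .
$$
This is countably subadditive in $\Omega$, and it dominates both $|\Omega|$ and $\int_\Omega|D_hf|$. The extension $F$ in Proposition 5.1 has class $0$ on $\Omega\setminus S$, and $N(F,\Omega)\le C(1+L)^2|\Omega|$.

**Lemma 6.2.** *Let $f\in W^{1,1}_{\rm loc}(G;G)$ be locally bounded and of class $k\le2$ on a bounded open set $\Omega$, with $N(f,\Omega)<\infty$. Let $\varepsilon>0$. Then there are $f'\in W^{1,1}_{\rm loc}(G;G)$ and disjoint open sets $\Omega',\Omega''\subset\Omega$, covering $\Omega$ up to a null set, such that:*

1. *$f'=f$ outside $\Omega$, and $d(f',f)\le\varepsilon$;*
2. *$f'$ has class $k+1$ on $\Omega'$, and $N(f',\Omega')\le C\,N(f,\Omega)$;*
3. *$f'$ has class $0$ on $\Omega''$, and $N(f',\Omega'')\le\varepsilon$.*

*Proof.* Almost every $x\in\Omega$ is a Lebesgue point of $|D_hf|$ at which $f$ is Pansu differentiable with $A=D_Pf(x)\in\mathcal T_k$. Fix such an $x$. Choose, in this order:

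- a Lipschitz constant $L\ge M(1+|A|)$ for $f$ near $x$;
- a small number $\theta\in(0,\frac12)$, specified below in terms of $L$;
- a mapping $g$ from Lemma 6.1 with $d(g,A)\le\theta$ on $\overline B(e,1)$.

Define $g_r(y)=f(x)\,\delta_r\,g(\delta_{1/r}(x^{-1}y))$. For all sufficiently small $r$:

- $\overline B(x,2r)\subset\Omega$, and $f$ is $L$-Lipschitz on this ball;
- $d(g_r,f)\le2\theta r$ on $\overline B(x,r)$;
- $1+|D_hf|>\frac12(1+|A|)$ on at least half of $B(x,r)$.

Let $R=B(x,r)\setminus\overline B(x,(1-\theta)r)$. Consider the mapping on $B(x,2r)\setminus R$ that equals $g_r$ on the inner closed ball and $f$ elsewhere. The two parts are at distance at least $\theta r$, so this mapping is $(L+2)$-Lipschitz. Extend it across $R$ by Proposition 5.1, and call the result $F$. Then
$$
N(F,R)\le C(L+3)^2\,\theta\,|B(x,r)|,
$$
and $d(F,f)\le C(L+2)r$ by (5.3). We choose $\theta$ so that the first bound is at most $\varepsilon|B(x,r)|/|\Omega|$. We allow only those $r$ for which the second bound is at most $\varepsilon$.

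By Vitali's theorem, countably many disjoint closed balls $\overline B(x,r)$ of this kind cover almost all of $\Omega$. Let $f'$ equal the corresponding $F$ on each of them, and $f$ elsewhere. Let $\Omega'$ be the union of the open inner balls. Let $\Omega''$ be the union of the annuli $R$, with their singular sets removed. Assertions (1) and (3) follow, and $f'$ has class $k+1$ on $\Omega'$.

On each inner ball, $1+|D_hf'|\le(M+1)(1+|A|)$ almost everywhere. Comparing with $f$ on the corresponding ball $B(x,r)$ gives
$$
|\Omega'\cap\{1+|D_hf'|>t\}|\le2\,\big|\Omega\cap\{1+|D_hf|>t/(2M+2)\}\big| .
$$
This proves (2). Finally, making the replacements one ball at a time and applying Lemma 2.3 shows that $f'\in W^{1,1}_{\rm loc}$. ∎

**Proposition 6.3.** *Let $\Omega\subset G$ be nonempty, bounded and open, let $g:G\setminus\Omega\to G$ be $L$-Lipschitz, and let $\varepsilon>0$. Then $g$ has a locally bounded extension $f\in W^{1,1}_{\rm loc}(G;G)$ such that:*

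1. *$D_Pf\in\operatorname{Aut}(\mathfrak g)$ almost everywhere in $\Omega$;*
2. *$N(f,\Omega)\le C(1+L)^2|\Omega|$, and hence $\int_\Omega|D_hf|^p\le C_p(1+L)^p|\Omega|$ for $1\le p<2$;*
3. *$d(f(x),g(y))\le C\operatorname{diam}g(\Sigma(x))+\varepsilon$ for $x\in\Omega$ and $y\in\Sigma(x)$.*

*Proof.* Let $f_0$ be the extension from Proposition 5.1. Put $\Omega_0=\Omega\setminus S$ and $N_0=N(f_0,\Omega_0)$.

Suppose $f_k$ has class $0$ on $\Omega_k$ and $N(f_k,\Omega_k)\le2^{-k}N_0$. Apply Lemma 6.2 three times: first on $\Omega_k$, and then each time on the set $\Omega'$ just produced. Call the resulting mapping $f_{k+1}$. Let $Q_k$ be the last set $\Omega'$, and let $\Omega_{k+1}$ be the union of the three sets $\Omega''$.

The sets $Q_k$ and $\Omega_{k+1}$ are disjoint and cover $\Omega_k$ up to a null set. The mapping $f_{k+1}$ equals $f_k$ outside $\Omega_k$, has class $3$ on $Q_k$, and has class $0$ on $\Omega_{k+1}$. If the errors in Lemma 6.2 are chosen small enough, then
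$$
d(f_{k+1},f_k)\le2^{-k-1}\varepsilon,\qquad N(f_{k+1},Q_k)\le C2^{-k}N_0,\qquad N(f_{k+1},\Omega_{k+1})\le2^{-k-1}N_0 .
$$

Thus $f_k$ converges uniformly to a mapping $f$, which lies in $W^{1,1}_{\rm loc}$ by Lemma 2.3. We have $f=f_{k+1}$ on $Q_k$. Since $|\Omega_k|\to0$, the sets $Q_k$ cover almost all of $\Omega$. This gives (1), and summing over $k$ gives (2). Assertion (3) follows from $d(f,f_0)\le\varepsilon$ and Proposition 5.1(1). ∎

### 6.3. Continuous examples

Identify $G$ with $\mathfrak g$ by the exponential map. Write $|x-y|$ for Euclidean distance, and $\|\cdot\|$ for the corresponding essential supremum norm. Since $G$ has step $2$, on each bounded set there is a constant $C$ with
$$
C^{-1}|x-y|\le d(x,y)\le C|x-y|^{1/2}.\tag{6.4}
$$
Call $f:G\to G$ *admissible* if it is locally bounded, nondegenerate, in $W^{1,p}_{\rm loc}$ for all $p<2$, and equal to the identity outside a bounded set.

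**Lemma 6.5.** *Let $f$ be admissible, and let $g$ be continuous with $\|f-g\|\le\eta$. For $1<p<2$ and $\varepsilon>0$, there are an admissible $f'$ and a continuous $g'$ such that*
$$
\|f'-g'\|\le\varepsilon,\qquad\|g'-g\|\le\eta+\varepsilon,\qquad\int_{\{f'\ne f\}}(1+|D_hf'|^p)\le\varepsilon .
$$

*Proof.* Constants here may depend on $f,g,\eta,p$, but not on the parameters $t$ and $\lambda$ below.

For large $t$, the set $\{\mathcal M|D_hf|>t\}$ lies in a fixed ball, and by (2.2) it has measure $o(t^{-p})$. Remove this set from $G$, together with a null set outside which (2.1) holds and $|f-g|\le\eta$. Write the closure of the remaining set as $G\setminus O$.

Then $O$ is open, lies in a fixed ball, and has measure $o(t^{-p})$. Almost everywhere on $G\setminus O$, the mapping $f$ agrees with a $Ct$-Lipschitz mapping $g':G\setminus O\to G$ satisfying $|g'-g|\le\eta$. If $O$ is empty, take $f'=g'$.

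Otherwise, take a Whitney cover of $O$ as in Section 5, and extend $g'$ to $O$ by
$$g'=\sum_a\varphi_a\,g'(y_a)\Big/\sum_a\varphi_a .$$
This extension is continuous. The usual Whitney estimate gives $|g'(x)-g'(y)|\le Ct\,d(x,y)$ on $\overline O$, and so by (6.4),
$$
d(g'(x),g'(y))\le C\big(t\,d(x,y)\big)^{1/2}\qquad\text{for }x,y\in\overline O.\tag{6.6}
$$
For $x\in O$, the points $y_a$ that contribute to $g'(x)$ lie within $2d(x,\partial O)\le C|O|^{1/\nu}$ of $x$. Since $g$ is uniformly continuous on bounded sets, $\|g'-g\|\le\eta+\varepsilon$ for large $t$.

Let $\lambda\in(0,1)$. Choose a maximal $\lambda/t$-separated subset $Z$ of $\{x\in O:d(x,\partial O)\ge\lambda/t\}$. This set is finite, so $\Omega=O\setminus Z$ is open. Every point of $\Omega$ lies within $\lambda/t$ of $\partial\Omega$.

Each point of $Z$ is at distance at least $\lambda/t$ from every other point of $Z\cup\partial O$. Also, a geodesic from $Z$ to $G\setminus O$ must meet $\partial O$. Hence (6.6) shows that $g'$ is $C\lambda^{-1/2}t$-Lipschitz on $G\setminus\Omega$.

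Let $f'$ be the extension of $g'|_{G\setminus\Omega}$ given by Proposition 6.3, with error $\lambda^{1/2}$. It equals $f$ almost everywhere outside $O$, and so it is admissible. By Proposition 6.3, (6.4) and (6.6),
$$
\|f'-g'\|\le C\lambda^{1/2},\qquad\int_O(1+|D_hf'|^p)\le C\lambda^{-p/2}t^p|O| .
$$
Choose $\lambda$ small, and then $t$ large. ∎

*Proof of Theorem 3.3.* Let $\Omega=B(e,1)\setminus\overline B(e,\frac12)$. The mapping equal to $\Psi$ on $\overline B(e,\frac12)$ and to the identity outside $B(e,1)$ is Lipschitz. Its extension $f$ from Proposition 6.3 is admissible and satisfies (1).

Start with $f_0=f$ and $g_0=\operatorname{id}$. Apply Lemma 6.5 repeatedly, with exponents $p_k\uparrow2$ and errors $\varepsilon_k=2^{-k}\varepsilon$ for $k\ge1$. This produces admissible $f_k$ and continuous $g_k$ with $\|f_k-g_k\|\le\varepsilon_k$ and $\|g_{k+1}-g_k\|\le\varepsilon_k+\varepsilon_{k+1}$. So $g_k$ converges uniformly to a continuous mapping $\tilde f$, and $\|f_k-\tilde f\|\to0$. By Lemma 2.3, $\tilde f\in W^{1,1}_{\rm loc}$.

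The measures of the sets $\{f_k\ne f_{k-1}\}$ sum to at most $\varepsilon$. Hence $|\{\tilde f\ne f\}|\le\varepsilon$, and at almost every point the sequence $f_k$ is eventually constant. By (S1), $\tilde f$ is nondegenerate, and
$$
|D_h\tilde f|^p\le|D_hf|^p+\sum_{k\ge1}\chi_{\{f_k\ne f_{k-1}\}}|D_hf_k|^p\quad\text{almost everywhere.}
$$
Fix $p<2$. Every term of the sum is integrable, and the $k$-th term has integral at most $\varepsilon_k$ once $p_k\ge p$. Thus $\tilde f\in W^{1,p}_{\rm loc}$. ∎

**Remark 6.7.** In real type, the proof of Lemma 2.8 uses only the dilations, the groups $\operatorname{Sp}(W_i,\omega)$, and transitivity on the summands. On $\mathbb H_1\times\mathbb H_1\times\mathbb H_1$, the automorphisms of positive determinant include the first two, as well as the cyclic permutations of the factors. So Lemma 2.8, this section, and the proof of Theorem 1.3(2) all apply with that subgroup in place of $\operatorname{Aut}(\mathfrak g)$. This justifies Remark 1.4.
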